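\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the cyclotomic torsion of superelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
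\maketitle

\begin{abstract}
Let $f$ be a rational function over a number field $k$. For all but finitely many primes $p$, and for all $m\geq1$, we determine the $p$-primary torsion of the Jacobian of $y^{p^m}=f(x)$ over the maximal cyclotomic extension of $k$, after a fixed enlargement of $k$. It is killed by $(1-\zeta)^3$, and its rank is given, independently of $p$ and $m$, by tame symbols and dilogarithmic integrals. We also bound the remaining torsion when $m=1$. For large $p$, this extends the theorems of Greenberg and Kurihara on Fermat quotients to any number of branch points.
\end{abstract}

\section{Introduction}

An abelian variety over a number field $k$ has finitely many torsion points over the field $k_\infty=k(\mu_\infty)$ generated by all roots of unity (Ribet \cite{Ri}). It is a classical problem to find these points, and in particular those rational over $k$, for the Jacobians of a natural sequence of curves.

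We study the sequence of Kummer covers of the line. Let $f\in k(x)$ have $r\geq3$ distinct zeros and poles, let $p$ be a prime dividing none of their orders, and let $J_{p^m}$ be the Jacobian of the smooth projective curve
$$C_{p^m}:\quad y^{p^m}=f(x).$$
We write $\zeta$ for a generator of the covering group $\mu_{p^m}$, and we put $\pi=1-\zeta$. The $r$ points above the zeros and poles of $f$ are the \emph{cusps}. Their differences generate the \emph{cuspidal subgroup}, which is killed by $\pi$.

The problem is well understood for the Fermat quotients $y^p=x^a(1-x)$, where $r=3$. Gross and Rohrlich \cite{GR} found the torsion over $\Q$. Greenberg \cite{Gr} discovered that the whole of $J_p[\pi^3]$, and not only the cuspidal subgroup, is rational over $\Q(\mu_p)$. Together with a theorem of Kurihara \cite{Ku}, which rests on the study of $K_4(\Z)$, his work shows that there is no other $p$-primary torsion over this field (see also \cite{Tz}).

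For $r\geq4$ the Jacobians need not have complex multiplication, and Jacobi sums no longer describe the Galois action. The cuspidal subgroup is known (see \cite{Wa}), as is the triangular shape of the action on $J_p[p]$ (Rasmussen and Tamagawa \cite{RT}, and Li, Love and Stubley \cite{LLS} over finite fields). Garnek \cite{Ga} finds the $p$-adic Galois image, up to the determinant, for separable polynomials satisfying suitable conditions, and Arul \cite{Ar} studies the curves $y^n=x^d+1$. We know of no earlier analogue of the theorem of Greenberg and Kurihara valid for every $f$.

Our purpose is to give one. The main results are Theorems \ref{main1} and \ref{main2}. The first says that, once $k$ contains the zeros and poles of $f$ and a solution of $f=1$,
$$J_{p^m}(k_\infty)[p^\infty]\cong(\Z/p^m)^{r-2}\oplus(\Z/p^m)(-1)^{\rho_1}\oplus(\Z/p^m)(-2)^{\rho_2}$$
for almost all $p$ and all $m$, and that $\pi^3$ kills this group. Here ``almost all'' means all but finitely many. The integer $\rho_1$ counts the functions $g$, supported on the zeros and poles of $f$, for which $\{f,g\}$ has trivial tame symbols. The integer $\rho_2$ counts those for which certain dilogarithmic integrals vanish as well (Definition \ref{defV}).

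The second theorem holds for any $k$. Let $e$ be the least common multiple of the ramification indices of $f$ away from its zeros and poles. For almost all $p$, the whole torsion subgroup of $J_p(k_\infty)$ is killed by $e\pi^3$, and the torsion of $J_p(k)$ of order prime to $e$ is cuspidal. Neither the exponent $3$ nor the factor $e$ can be dispensed with; examples are given in \S7. We do not make the exceptional set of primes explicit. The torsion of order dividing $e$ is shown to vanish only under a non-Wieferich condition.

As in Ihara's work on the Fermat tower \cite{Ih}, we assemble the Tate modules into one Iwasawa module. Its truncations are mixed Tate motives by Deligne and Goncharov \cite{DG}, and Soul\'e's regulator \cite{So} lets us compare their splittings with the splittings modulo $p$. What remains is to prove that a certain extension never splits. For Fermat quotients this comes down to $\zeta_{\Q}(3)\neq0$. In general the extension has no such simple evaluation, and we prove its non-vanishing by a convexity argument (Theorem \ref{positivity}).

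\section{The motive attached to a Kummer tower}

Fix $\overline k\subset\C$. Let $S$ be the set of zeros and poles of $f$, put $a_s=\ord_sf$ for $s\in S$, and let $X=\Pp^1\setminus S$. Until Theorem \ref{main1} we assume:
\begin{itemize}
\item[$(*)$] $S\subset\Pp^1(k)$, and there is a point $b\in X(k)$ with $f(b)=1$.
\end{itemize}
This can always be achieved by a finite extension of $k$.

Let $MT(k)$ be the category of mixed Tate motives over $k$ with rational coefficients. We use the following known facts.
\begin{itemize}
\item[(M1)] Each object has an exact weight filtration $W$, with $\gr_{-2n}$ a sum of copies of $\Q(n)$. For $n\geq1$ we have $\Ext^1(\Q(0),\Q(n))=K_{2n-1}(k)\otimes\Q$ \cite[\S1]{DG}.
\item[(M2)] An extension of $\Q(0)$ by $\Q(1)$ splits if its rational mixed Hodge structure splits for one embedding of $k$. For $n\geq2$, an extension of $\Q(0)$ by $\Q(n)$ splits if its real mixed Hodge structure splits for every embedding. This is the injectivity of Borel's regulator (\cite{Bo}, \cite{Bu}, \cite[\S2]{DG}).
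\item[(M3)] The map $r_p:K_{2n-1}(k)\otimes\Q\to H^1(k,\Q_p(n))$ given by the $p$-adic realization is Soul\'e's regulator, up to a non-zero rational factor depending only on $n$ \cite{Hu}. For $n=1$ it is the Kummer map. For $n\geq2$ the group $K_{2n-1}(k)$ is finitely generated, and for almost all $p$ the map $r_p$ identifies $K_{2n-1}(k)\otimes\Z_p$ with $H^1(k,\Z_p(n))$ (\cite{So}, \cite[Ch.~VI, \S8]{We}).
\item[(M4)] The Lie algebra of the unipotent fundamental group of $(X,b)$ is a pro-object of $MT(k)$, with the usual Hodge and $p$-adic realizations. It is functorial for $f:(X,b)\to(\mathbb G_m,1)$ \cite[\S\S3--4]{DG}.
\end{itemize}

Let $\Pi=\pi_1(X(\C),b)$ and let $N$ be the kernel of $f_*:\Pi\to2\pi i\Z$. The image of $f_*$ is $2\pi id\Z$, where $d=\gcd(a_s)$. Choose a basis $t,y_1,\dots,y_{r-2}$ of the free group $\Pi$ with $f_*t=2\pi id$ and $y_i\in N$. Then $A=N^{ab}$ is a free $\Z[t^{\pm1}]$-module with basis the $y_i$. It is the first homology group of the component $\widetilde X$ of
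$$\{(x,w)\in X(\C)\times\C:\ \exp(w)=f(x)\}$$
containing $(b,0)$, on which $t$ acts by $w\mapsto w+2\pi id$. Put $\tau=t-1$ and $L=A/\tau^4A$.

In the same way, let $A_p$ be the abelianization of the closure of $N$ in the pro-$p$ completion of $\Pi$. It is free over $\Lambda=\Z_p[[\tau]]$ on the $y_i$, and $G_k=\operatorname{Gal}(\overline k/k)$ acts on it through the base point $b$. Hence $G_k$ acts on $L\otimes\Z_p=A_p/\tau^4A_p$. Finally, let
$$V=\bigl(\Oo(X)^*/k^*f^{\Z}\bigr)\otimes\Q,$$
a vector space of dimension $r-2$.

\begin{lem}\label{motive}
There is an object $M$ of $MT(k)$ with Betti realization $L\otimes\Q$ and $p$-adic realization $(A_p/\tau^4A_p)\otimes\Q$. For $0\leq j\leq3$, the Betti realization of $W_{-2j-2}M$ is $\tau^jL\otimes\Q$, and
$$\Hom(\gr_{-2j-2}M,\Q(j+1))=V,$$
where $g\in V$ sends $\tau^jy$ to $(2\pi id)^j\int_y\dlog g$. Compatibly with these identifications, $(M/W_{-8}M)(1)\cong W_{-4}M$.
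\end{lem}

\begin{proof}
Let $\mathfrak p$ be the Lie algebra in (M4), and let $\mathfrak n$ be the kernel of $f_*:\mathfrak p\to\Q(1)$. Writing $C^\bullet$ for the lower central series, put
$$M=\mathfrak n/([\mathfrak n,\mathfrak n]+C^5\mathfrak p).$$
The image of $C^{j+1}\Pi$ in $A$ is $\tau^jA$ for $j\geq1$. Thus $\Pi/[N,N]C^5\Pi=L\rtimes\Z$, and its unipotent completions give the realizations. The weight filtration of $\mathfrak p$ is its lower central series, because $H_1(X)$ is pure of weight $-2$.

We have $\gr_{-2}M=\ker(H_1(X)\to\Q(1))$, which gives the case $j=0$. The bracket with $\mathfrak p/\mathfrak n=\Q(1)$ is a morphism $M(1)\to M$, which sends $2\pi id\otimes y$ to $\log(t)y$. Since $A$ is free, it induces the other identifications.
\end{proof}

A morphism $M\to\Q(j+1)$ is determined by its graded part. We may therefore regard $\Hom(M,\Q(j+1))$ as a subspace of $V$.

\section{The periods of the motive}

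In this section we compute these four subspaces. We work with any one embedding of $k$ in $\C$. For a form $\omega$ on $\Pp^1_{\C}$ with at most simple poles, all in $S$, define
$$I_{j,\omega}:A\to\C,\qquad I_{j,\omega}(\gamma)=\frac1{j!}\int_\gamma w^j\omega .$$
This functional depends only on $\omega$ modulo $\C\dlog f$. It kills $\tau^{j+1}A$ and sends $\tau^jy$ to $(2\pi id)^j\int_y\omega$.

\begin{lem}\label{hodge}
Let $R$ be $\Q$ or $\R$, let $0\leq j\leq3$ and let $g\in V$. Then $g$ is the graded part of a morphism of $R$-mixed Hodge structures $L\otimes R\to R(j+1)$ if and only if all the periods of $w^j\dlog g$ on $\widetilde X$ lie in $(2\pi i)^{j+1}R$.
\end{lem}

\begin{proof}
Such a morphism is an element of $F^{j+1}\cap W_{2j+2}$ in the dual of $L\otimes\C$ which takes values in $(2\pi i)^{j+1}R$ on $L$. For a mixed Tate structure, this intersection maps isomorphically onto $\gr^W_{2j+2}$. Now $I_{j,\dlog g}$ is the restriction to $N$ of an iterated integral of $j+1$ logarithmic forms, so it belongs to $F^{j+1}\cap W_{2j+2}$ \cite{Ha}. It is therefore the only element of this space with graded part $g$.
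\end{proof}

We next express the real conditions through single-valued functions on $X(\C)$, as is usually done for polylogarithms. Fix $g\in\Oo(X)^*\otimes\Q$ and put
$$\omega=\dlog g,\qquad u=\log|f|,\qquad d\theta=\im\dlog f,\qquad\alpha=\im\omega .$$
Let $R_0$ be $\log|g|$ plus a constant. Given a real function $R_{j-1}$ on $X(\C)$, set $\eta_j=\re((-iu)^j\omega)-jR_{j-1}d\theta$, so that
$$\eta_1=u\alpha-R_0\,d\theta,\qquad\eta_2=-u^2dR_0-2R_1\,d\theta,\qquad\eta_3=-u^3\alpha-3R_2\,d\theta .$$
Near $s\in S$, choose a local parameter $q$ with $f=q^{a_s}$. Then $\omega=\kappa_s\dlog f+d\phi_s$, where $\kappa_s=\ord_s(g)/a_s$ and $\phi_s$ is holomorphic with $\phi_s(s)=0$.

\begin{lem}\label{real}
Let $1\leq j\leq3$, and suppose given $R_0,\dots,R_{j-1}$ with $dR_l=\eta_l$ for $1\leq l<j$.
\begin{enumerate}
\item Near $s\in S$, the function $R_{j-1}$ has the corresponding one of the expansions
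$$R_0=\kappa_su+c_0(s),\qquad R_1=c_1(s),\qquad R_2=-\tfrac13\kappa_su^3+c_2(s),$$
up to $O(|q|^{1/2})$, where the $c_l(s)$ are real constants.
\item The form $\eta_j$ is closed. It is exact if and only if $c_{j-1}(s)=0$ for all $s$.
\item The periods of $w^j\omega$ on $\widetilde X$ lie in $i^{j+1}\R$ if and only if $c_{j-1}(s)$ is independent of $s$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $j$. The expansion of $R_0$ is clear. If $j\geq2$, then $\eta_{j-1}$ is exact, so $c_{j-2}=0$. Up to $O(|q|^{-1/2})|dq|$ we then have $\eta_1=0$ when $j=2$, and $\eta_2=-\kappa_su^2du$ when $j=3$. Integration gives (1).

On $\widetilde X$ we have $w/i=\theta-iu$ with $\theta=\im w$, and the binomial formula gives
\begin{equation}\label{binom}
\re\bigl((w/i)^j\omega\bigr)=\eta_j+d\Bigl(\sum_{l<j}\binom jl\theta^{j-l}R_l\Bigr).
\end{equation}
Hence $\eta_j$ is closed. By (1), its integral around $s$ is $-2\pi j\,a_sc_{j-1}(s)$. The loops around the points of $S$ generate $H_1(X(\C),\Z)$, which proves (2).

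By (\ref{binom}), the condition on periods in (3) says that the class of $\eta_j$ vanishes on $N$, that is, that it is a multiple of the class of $d\theta$. The integral of $d\theta$ around $s$ is $2\pi a_s$, and (3) follows.
\end{proof}

The next result is the source of the exponent $3$.

\begin{thm}\label{positivity}
If all the periods of $w^3\omega$ on $\widetilde X$ are real, then $\omega$ is a multiple of $\dlog f$.
\end{thm}

\begin{proof}
Translating the cycles by powers of $t$, we see that $(w+2\pi idn)^3\omega$ has real periods for every $n\in\Z$. So the periods of $w^j\omega$ lie in $i^{j+1}\R$ for $j=1,2,3$. Apply Lemma \ref{real} three times, subtracting a constant at each step. We obtain functions $h=R_0$, $R_1$, $R_2$ with $dR_1=\eta_1$ and $dR_2=\eta_2$, for which all the constants $c_0(s),c_1(s),c_2(s)$ vanish. Put
$$Q(v)=\int_{u=v}h^2\,|d\theta|,\qquad E_+=2\pi\sum_{a_s<0}|a_s|\kappa_s^2,\qquad E_-=2\pi\sum_{a_s>0}|a_s|\kappa_s^2 .$$

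We first compute the integral of $Q$. The identity $\omega\wedge\dlog f=0$ means that
$$dh\wedge du=\alpha\wedge d\theta,\qquad dh\wedge d\theta=du\wedge\alpha .$$
From these relations we get
\begin{align*}
d(2uh^2d\theta)&=2h^2du\wedge d\theta+4uh\,dh\wedge d\theta,\\
d(2R_1h\,du)&=2h^2du\wedge d\theta-2uh\,dh\wedge d\theta+2R_1\,dh\wedge du,\\
d\bigl((R_2+u^2h)\alpha\bigr)&=2uh\,dh\wedge d\theta+2R_1\,dh\wedge du .
\end{align*}
So the form $\Xi=2uh^2d\theta+2R_1h\,du-(R_2+u^2h)\alpha$ satisfies $d\Xi=4h^2du\wedge d\theta$. On a small circle $|q|=\text{const}$ around $s$, it equals $\bigl(\frac43\kappa_s^2u^3+o(1)\bigr)d\theta$. Stokes' theorem on the region $|u|\leq T$ gives
\begin{equation}\label{stokes}
\int_{-T}^{T}Q(v)\,dv=\tfrac13(E_++E_-)T^3+o(1)\qquad(T\to\infty).
\end{equation}

We now bound $Q$ from below, by the classical argument for the convexity of means of subharmonic functions. For $z\in\C$ let
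$$H(z)=\Bigl(\sum_{f(x)=\exp(z)}h(x)^2\Bigr)^{1/2},$$
the points being counted with multiplicity. The function $H$ is continuous. Outside a discrete set it is locally the Euclidean norm of a vector of harmonic functions. It is therefore subharmonic on $\C$. We have
$$Q(\re z)^{1/2}=\sup_\psi\int_0^{2\pi}H(z+i\vartheta)\psi(\vartheta)\,d\vartheta,$$
where $\psi$ runs over the non-negative functions of norm $1$ in $L^2[0,2\pi]$. Thus $Q(\re z)^{1/2}$ is a continuous supremum of subharmonic functions. It is subharmonic, which means that $Q^{1/2}$ is convex.

Since $c_0=0$, we have $Q(v)^{1/2}=E_\pm^{1/2}|v|+o(1)$ as $v\to\pm\infty$. A convex function lies above its asymptotes, so
$$Q(v)\geq E_+v^2\quad(v\geq0),\qquad Q(v)\geq E_-v^2\quad(v\leq0).$$
By (\ref{stokes}), both inequalities are equalities.

Finally, near a pole $s$ we have $h=\kappa_su+\re\phi_s$, and $\re\phi_s$ has mean zero on the circles $|q|=\text{const}$. For large $v$, the difference $Q(v)-E_+v^2$ is thus the sum, over the poles, of the integrals of $(\re\phi_s)^2$ on such circles. Hence $\phi_s=0$. So $\omega=\kappa_s\dlog f$ near $s$, and therefore everywhere.
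\end{proof}

For $g\in\Oo(X)^*\otimes\Q$ and $s\in S$, denote the tame symbol by
$$g[s]=\bigl(g^{a_s}/f^{\ord_sg}\bigr)(s)\in k^*\otimes\Q .$$
If all the $g[s]$ are trivial, then $c_0=0$ for $R_0=\log|g|$. By Lemma \ref{real}, the form
$$\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f$$
then has a primitive on $X(\C)$, which extends continuously to $S$.

\begin{definition}\label{defV}
Let $V_0=V$. Let $V_1\subset V$ consist of the classes having a representative $g$ with $g[s]$ trivial for all $s\in S$. Such a representative is unique up to a rational power of $f$. Let $V_2\subset V_1$ consist of the classes for which, in addition,
$$\int_s^{s'}\eta(f,g)=0$$
for all $s,s'\in S$ and all embeddings of $k$ in $\C$. Let $V_3=0$, and put $\rho_j=\dim_{\Q}V_j$. In particular $\rho_0=r-2$.
\end{definition}

\begin{thm}\label{hom}
We have $\Hom(M,\Q(j+1))=V_j$ for $0\leq j\leq3$.
\end{thm}

\begin{proof}
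The case $j=0$ is in Lemma \ref{motive}. The case $j=3$ follows from Lemma \ref{hodge} and Theorem \ref{positivity}.

Let $j=1$. An element $g\in V$ gives a morphism $W_{-4}M\to\Q(2)$. The obstruction to extending it to $M$ lies in $\Ext^1(\gr_{-2}M,\Q(2))$. By (M2) and Lemma \ref{hodge}, it vanishes exactly when $\int_\gamma w\dlog g\in\Q(2)$ for all $\gamma\in N$. Recall from \cite{De} that
$$\gamma\mapsto\int_\gamma\log f\dlog g-\log g(b)\int_\gamma\dlog f$$
is a homomorphism $\Pi\to\C/\Q(2)$. Up to a fixed sign, its value on a loop around $s$ is $2\pi i\log g[s]$. It vanishes on $N$ if and only if $g[s]=c^{a_s}$ for some $c\in\C^*\otimes\Q$ independent of $s$. Such a $c$ lies in $k^*\otimes\Q$, and $g/c$ has trivial tame symbols. This is the condition $g\in V_1$.

Let $j=2$. By the previous case and the last assertion of Lemma \ref{motive}, $g$ extends to a morphism $W_{-4}M\to\Q(3)$ if and only if $g\in V_1$, and the extension is unique. The obstruction to extending it further lies in $\Ext^1(\gr_{-2}M,\Q(3))$. By (M2) and Lemma \ref{hodge}, it vanishes exactly when the periods of $w^2\dlog g$ lie in $i\R$ for every embedding. By Lemma \ref{real}(3), this is the condition $g\in V_2$.
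\end{proof}

\begin{remark}\label{totreal}
If $f$ and the points of $S$ are defined over a totally real subfield of $k$, then $V_2=V_1$. Indeed, a representative $g$ with trivial tame symbols is defined over that subfield. Complex conjugation changes the sign of $\eta(f,g)$, so $R_1(x)+R_1(\overline x)$ is constant. Hence $R_1$ takes the same value at all the points of $S$.
\end{remark}

\section{The Iwasawa module}

From now on $p\geq5$, and $p$ divides none of the $a_s$. The cover $C_{p^m}\to\Pp^1$ is then totally ramified above $S$, and its genus is $(p^m-1)(r-2)/2$. Put
$$\nu_m=1+t+\dots+t^{p^m-1}\in\Lambda .$$

\begin{lem}\label{tate}
There is a $G_k$-equivariant isomorphism $A_p/\nu_mA_p\cong T_pJ_{p^m}$, under which $t$ acts as a generator of $\mu_{p^m}$.
\end{lem}

\begin{proof}
The complement of the cusps has the $k$-rational point $(b,1)$ above $b$. Its geometric pro-$p$ fundamental group at this point is the open subgroup generated topologically by $N$ and $t^{p^m}$, with the restricted Galois action. This gives an equivariant map $A_p\to T_pJ_{p^m}$.

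Since $p\nmid a_s$, the same subgroup is generated by $N$ and a loop around one cusp. So the map is surjective. The element $\nu_m$ kills the target, because $C_{p^m}/\mu_{p^m}$ has genus zero. Both $A_p/\nu_mA_p$ and $T_pJ_{p^m}$ are free over $\Z_p$ of rank $(p^m-1)(r-2)$, and the result follows.
\end{proof}

The group $G_{k_\infty}$ acts $\Lambda$-linearly on $A_p$. Let $B_p$ be its module of coinvariants. The Weil pairing identifies $J_{p^m}[p^\infty]$ with $\Hom(T_pJ_{p^m},\mu_{p^\infty})$, and the adjoint of $\zeta$ is $\zeta^{-1}$. We obtain the following description.

\begin{cor}\label{dual}
There is a $G_k$-equivariant isomorphism
$$J_{p^m}(k_\infty)[p^\infty]\cong\Hom(B_p/\nu_mB_p,\mu_{p^\infty}).$$
If $\tau^3$ kills $B_p$, then $\pi^3$ kills this group.
\end{cor}

We also recall the structure of the cuspidal subgroup (compare \cite{Wa}).

\begin{lem}\label{cusp}
The cuspidal subgroup of $J_{p^m}$ is isomorphic to $(\Z/p^m)^{r-2}$.
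\end{lem}

\begin{proof}
A function whose divisor is supported on the cusps is an eigenvector for $\mu_{p^m}$. It is therefore a power of $y$ times a unit on $X_{\overline k}$. So the cuspidal subgroup is the group of vectors of sum zero in $(\Z/p^m)^S$, modulo the vector $(a_s)_s$.
\end{proof}

\section{The comparison between motivic splittings and splittings modulo $p$}

\begin{prop}\label{modp}
Let $P$ be an object of $MT(k)$. Let $P_{\Z}$ be a lattice in its Betti realization such that $P_{\Z}\otimes\Z_p$ is $G_k$-stable for all $p$. Then, for almost all $p$,
$$\dim_{\F_p}(P_{\Z}/p)^{G_k}=\dim_{\Q}\Hom(\Q(0),P).$$
\end{prop}

\begin{proof}
We give subobjects and quotients their induced lattices. For a fixed $n\neq0$, the module $\F_p(n)$ has no invariants for almost all $p$. So we may replace $P$ by $W_0P$. We argue by induction on the number of weights, the case of a pure object being clear.

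Let $P'\cong\Q(n)^a$, with $n\geq1$, be the part of lowest weight. Let $P''\cong\Q(0)^{a'}$ be the sum of the images of all the morphisms $\Q(0)\to P/P'$. By induction, the invariants of $(P/P')_{\Z}/p$ are exactly $P''_{\Z}/p$ for almost all $p$. Neither side of the formula changes if we replace $P$ by the inverse image of $P''$. After choosing bases of the lattices, we are reduced to an extension
$$0\to\Q(n)^a\to P\to\Q(0)^{a'}\to0$$
with lattices $\Z(n)^a$ and $\Z^{a'}$. Its class is a linear map $c:\Q^{a'}\to(K_{2n-1}(k)\otimes\Q)^a$, and $\Hom(\Q(0),P)=\ker c$.

If $n\geq2$, let $\Gamma=K_{2n-1}(k)$. If $n=1$, let $\Gamma$ be the group of $\Sigma$-units, for a finite set of places $\Sigma$ so large that $c$ takes values in $(\Gamma\otimes\Q)^a$. In both cases $\Gamma$ is finitely generated. For almost all $p$ the following hold:
\begin{itemize}
\item $\Gamma\otimes\Z_p$ and $H^1(k,\Z_p(n))$ are torsion-free;
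\item $c$ maps $\Z_p^{a'}$ into $(\Gamma\otimes\Z_p)^a$, and its reduction modulo $p$ has the same rank as $c$;
\item $r_p$ maps $\Gamma\otimes\Z_p$ into $H^1(k,\Z_p(n))$, and induces an injection of $\Gamma/p$ into $H^1(k,\F_p(n))$, by (M3).
\end{itemize}
The connecting map $\Z_p^{a'}\to H^1(k,\Z_p(n))^a$ of $P_{\Z}\otimes\Z_p$ agrees with $r_p\circ c$ after tensoring with $\Q$. By torsion-freeness it equals $r_p\circ c$. So the kernel of its reduction modulo $p$ has dimension $\dim\ker c$. This kernel is $(P_{\Z}/p)^{G_k}$.
\end{proof}

\begin{prop}\label{coinv}
For almost all $p$ we have $\tau^3B_p=0$, and there is an isomorphism of $G_k$-modules
$$B_p\cong\Z_p(1)^{\rho_0}\oplus\Z_p(2)^{\rho_1}\oplus\Z_p(3)^{\rho_2}.$$
\end{prop}

\begin{proof}
Take $p$ so large that $\F_p(1),\dots,\F_p(4)$ are pairwise non-isomorphic. The module $\overline B=B_p/(p,\tau^4)B_p$ is the module of $G_{k_\infty}$-coinvariants of $L/p$. Each $\tau^j\overline B/\tau^{j+1}\overline B$ is a sum of copies of $\F_p(j+1)$. Since $G_k$ acts on $\overline B$ through an abelian group, $\overline B$ is the direct sum of these four graded pieces. The piece of index $j$ therefore has dimension
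$$\dim_{\F_p}\Hom_{G_k}(L/p,\F_p(j+1)).$$
By Proposition \ref{modp} for $P=M^\vee(j+1)$, and by Theorem \ref{hom}, this dimension is $\rho_j$ for almost all $p$.

In particular $\tau^3\overline B=0$. Nakayama's lemma gives $\tau^3(B_p/p)=0$, so $B_p/p=\overline B$. The compact $\Z_p$-module $B_p$ is thus generated by $\rho=\rho_0+\rho_1+\rho_2$ elements.

On the other hand, bases of $V_0,V_1,V_2$ define a surjection
$$M\to\Q(1)^{\rho_0}\oplus\Q(2)^{\rho_1}\oplus\Q(3)^{\rho_2}$$
which kills $W_{-8}M$. Its $p$-adic realization maps $B_p$ onto a lattice of rank $\rho$ and kills $\tau^3B_p$. By the bound on the number of generators, this map is an isomorphism. The lattice is the sum of its three isotypic parts, since the characters are distinct modulo $p$.
\end{proof}

We can now state our first main result. Recall that $f$ has $r\geq3$ zeros and poles, that $(*)$ is the hypothesis made at the beginning of \S2, and that $\rho_1,\rho_2$ are given by Definition \ref{defV}.

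\begin{thm}\label{main1}
Assume $(*)$. For all but finitely many primes $p$, and for every $m\geq1$, the group $J_{p^m}(k_\infty)[p^\infty]$ is killed by $\pi^3$, and there is an isomorphism of $G_k$-modules
$$J_{p^m}(k_\infty)[p^\infty]\cong(\Z/p^m)^{r-2}\oplus(\Z/p^m)(-1)^{\rho_1}\oplus(\Z/p^m)(-2)^{\rho_2}.$$
In particular, all these points are rational over $k(\mu_{p^m})$.
\end{thm}

\begin{proof}
Modulo $\tau^3$ we have
$$\nu_m\equiv p^m\Bigl(1+\frac{p^m-1}{2}\,\tau+\frac{(p^m-1)(p^m-2)}{6}\,\tau^2\Bigr).$$
Since $p\geq5$, this is $p^m$ times a unit of $\Lambda$. By Proposition \ref{coinv} we get $\nu_mB_p=p^mB_p$, and Corollary \ref{dual} gives the result.
\end{proof}

\begin{cor}\label{anyk}
Without assuming $(*)$, for almost all $p$ and all $m\geq1$, the group $J_{p^m}(k_\infty)[p^\infty]$ is killed by $\pi^3$, and $J_{p^m}(k)[p^\infty]$ is contained in the cuspidal subgroup.
\end{cor}

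\begin{proof}
We may enlarge $k$ so that $(*)$ holds. For large $p$, Theorem \ref{main1} then shows that $J_{p^m}(k)[p^\infty]$ has order $p^{m(r-2)}$. It contains the cuspidal subgroup, which has the same order by Lemma \ref{cusp}.
\end{proof}

\section{The torsion of order prime to $p$}

We now take $m=1$. The method is to compute the stable reduction at $p$, as Coleman and McCallum \cite{CM} did for Fermat quotients.

Let $Z$ be the set of critical points of $f$ in $X$, and let $e_c\geq2$ be the ramification index at $c\in Z$. Let $e$ be the least common multiple of the $e_c$. The form $\dlog f$ has $r$ simple poles, so
\begin{equation}\label{RH}
\sum_{c\in Z}(e_c-1)=r-2 .
\end{equation}
Let $k'$ be the field generated over $k$ by the points of $Z$. We say that $p$ is \emph{non-Wieferich for $f$} if some place $v\mid p$ of $k'$ satisfies $f(c)^{Nv-1}\not\equiv1\pmod{v^2}$ for all $c\in Z$.

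\begin{prop}\label{local}
For almost all $p$, the torsion of $J_p(k_\infty)$ of order prime to $p$ is killed by $e$. It is zero if, in addition, $p$ is non-Wieferich for $f$.
\end{prop}

\begin{proof}
We may assume that $k=k'$ and, after a change of coordinate, that $\infty\notin Z$. For $c\in Z$ write
$$f(c+z)=f(c)(1+\gamma_cz^{e_c}+\cdots).$$
Discard finitely many $p$, so that $p\nmid e$ and every place $v\mid p$ has the following properties: $v$ is unramified over $p$, these series are $v$-integral, the $f(c)$ and $\gamma_c$ are $v$-units, and the points of $Z$ are integral and distinct modulo $v$.

Let $F$ be the maximal unramified extension of $k_v$. Then $I=\operatorname{Gal}(\overline F/F(\mu_{p^\infty}))$ is an inertia group of $k_\infty$. Let $\varepsilon$ be a primitive $p$-th root of unity. The element $\lambda=\varepsilon-1$ is a uniformizer of $F(\mu_p)$.

For $c\in Z$ choose $\beta,\delta\in\overline F$ with $\beta^{e_c}=\lambda^p$ and $\delta^p=f(c)$, and substitute
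$$x=c+\beta U,\qquad y=\delta(1+\lambda Y).$$
We have $((1+\lambda Y)^p-1)/\lambda^p\equiv Y^p-Y\pmod\lambda$. Hence the affinoid $|U|\leq1$ of $C_p$ has the smooth reduction
$$Y^p-Y=\overline\gamma_cU^{e_c}.$$
Its smooth completion $D_c$ has genus $(p-1)(e_c-1)/2$. The affinoids are pairwise disjoint, and by (\ref{RH}) these genera add up to the genus of $C_p$. By the theory of stable reduction \cite{BL}, the $D_c$ are the components of positive genus of the stable reduction, and $J_p$ has potentially good reduction with special fibre $\prod_c\operatorname{Jac}(D_c)$.

Reduction therefore identifies the prime-to-$p$ torsion of $J_p$ with that of this product. An element $\sigma\in I$ acts through the automorphisms
$$(U,Y)\mapsto\Bigl(\frac{\sigma\beta}{\beta}\,U,\ Y+n\Bigr),\qquad\text{where }\frac{\sigma\delta}{\delta}=\varepsilon^n,$$
of the curves $D_c$. Let $H_c\subset\mu_{e_c}\times\Z/p$ be the image of $I$. It is the product of its two projections, as $p\nmid e_c$.

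The extension $F(\mu_p,\beta)/F(\mu_p)$ has degree $e_c$, so it is linearly disjoint from $F(\mu_{p^\infty})$. Thus $H_c\supset\mu_{e_c}$. The quotient $D_c/\mu_{e_c}$ has genus zero, so the sum of the elements of $\mu_{e_c}$ kills $\operatorname{Jac}(D_c)$. The points fixed by $H_c$ are therefore killed by $e_c$. This proves the first assertion.

Suppose that $f(c)^{Nv-1}\not\equiv1\pmod{v^2}$. Then $f(c)$ is not a $p$-th power in $F$. The extension $F(\delta)/F$ is not normal, so it is not contained in $F(\mu_{p^\infty})$. Thus $H_c\supset\Z/p$. The quotient $D_c/(\Z/p)$ also has genus zero, so the fixed points are killed by $p$. This proves the second assertion.
\end{proof}

Combining this with Corollary \ref{anyk}, we obtain our second main result.

\begin{thm}\label{main2}
Let $k$ be any number field, and let $f\in k(x)$ have at least three distinct zeros and poles over $\overline k$. For all but finitely many primes $p$:
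\begin{enumerate}
\item the torsion subgroup of $J_p(k_\infty)$ is killed by $e\pi^3$;
\item every torsion point of $J_p(k)$ of order prime to $e$ is cuspidal;
\item if $p$ is non-Wieferich for $f$, then the torsion subgroup of $J_p(k_\infty)$ is killed by $\pi^3$, and that of $J_p(k)$ is cuspidal.
\end{enumerate}
\end{thm}

\section{Examples}

Throughout this section $p$ is sufficiently large. In the first three examples $e=2$, and $(*)$ holds over $\Q(\sqrt{-3})$, $\Q$ and $\Q(\sqrt5)$ respectively, so that $k_\infty=\Q^{ab}$.

Take $f=x(1-x)$. The space $V$ is spanned by $x$, whose tame symbols are trivial. By Remark \ref{totreal}, $(\rho_0,\rho_1,\rho_2)=(1,1,1)$. The odd torsion of $J_p(\Q^{ab})$ is $J_p[\pi^3]$, in agreement with \cite{Gr} and \cite{Ku}. So the exponent $3$ cannot be lowered.

Take $f=1-x^2$. Now $V$ is spanned by $g=(1+x)/(1-x)$. The symbol $g[\infty]$ is trivial and $g[1]=4$, so $\rho_1=\rho_2=0$. The curve $x^2=1-y^p$ is hyperelliptic, and its Weierstrass points are rational over $\Q(\mu_p)$. The torsion subgroup of $J_p(\Q^{ab})$ is therefore exactly $J_p[2]\oplus J_p[\pi]$. So the factor $e$ cannot be omitted.

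For an example with four branch points, take $f=x-1/x$. A basis of $V$ is given by $x$ and $g=(x+1)/(x-1)$. All the tame symbols of $x$ are trivial, whereas $g[\infty]$ is trivial and $g[1]=4$. Hence $(\rho_0,\rho_1,\rho_2)=(2,1,1)$, and for all $m$
$$J_{p^m}(\Q^{ab})[p^\infty]\cong(\Z/p^m)^4,\qquad J_{p^m}(\Q)[p^\infty]\cong(\Z/p^m)^2 .$$
The critical values are $\pm2i$. If $m=1$ and $2^{p-1}\not\equiv1\pmod{p^2}$, these are the full torsion subgroups.

Finally, let $\xi=\exp(2\pi i/6)$ and $f=x^{n_1}(x-1)^{n_2}(x-\xi)^{n_3}$, where $n_1n_2n_3(n_1+n_2+n_3)\neq0$. Let $k$ satisfy $(*)$. The differences between $0$, $1$ and $\xi$ are roots of unity, so $V_1=V$. Let $D$ be the Bloch--Wigner dilogarithm. The forms $\eta(x,x-1)$, $\eta(x,x-\xi)$ and $\eta(x-1,x-\xi)$ have the primitives
$$D(x),\qquad D(x/\xi),\qquad D\Bigl(\frac{x-1}{\xi-1}\Bigr).$$
They take the value $\pm D(\xi)\neq0$ at $\xi$, $1$ and $0$ respectively, and they vanish at the other points of $S$. No non-trivial combination of them is constant on $S$, so $V_2=0$. Thus $(\rho_0,\rho_1,\rho_2)=(2,2,0)$ and $J_p(k_\infty)[p^\infty]=J_p[\pi^2]$. Here all the tame symbols vanish, and it is the dilogarithm that prevents the points of order $\pi^3$ from being cyclotomic.

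\end{document}
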